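\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\LD}{\textsc{Longest Detour}\xspace}
\newcommand{\ED}{\textsc{Exact Detour}\xspace}
\newcommand{\LDP}{\textsc{Long Directed $(s,t)$-Path}\xspace}
\newcommand{\DP}[1]{\textsc{$#1$-Disjoint Paths}}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{A Short Proof for Detours in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\LD asks whether a directed graph $G$ contains an $(s,t)$-path with at least
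$\dist_G(s,t)+k$ arcs. Fomin, Golovach, Lochet, Sagunov, Simonov, and Saurabh
showed that on every class of directed graphs where \DP{3} takes $f(n)$ time,
this can be decided in time $45.5^k\cdot n^{\Oh(1)}+\Oh(f(n)n^2)$, and that
randomization lowers the base to $23.86$. We give a short proof of their theorem.
It has no case analysis, and it replaces their \LDP subroutine by breadth-first
search in subgraphs given by a universal set. The same proof improves the
randomized bound from $23.86^k$ to $16^{k+o(k)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A shortest path between two vertices is easy to find, while a longest one is hard.
Bez\'akov\'a et al.~\cite{BCDF} proposed to measure the difficulty of finding a
long path by how far its length must exceed the distance between its ends.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\LD \hfill \textbf{Parameter:} $k$\\
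\textbf{Input:} A directed graph $G$, two of its vertices $s$ and $t$, and an
integer $k\ge 0$.\\
\textbf{Task:} Determine whether some $(s,t)$-path has length $\dist_G(s,t)+k$ or
more.
\end{minipage}}
\end{center}

They proved that the undirected version is fixed-parameter tractable (\FPT). For
directed graphs they solved only \ED, where the length must be exactly
$\dist_G(s,t)+k$. The extra difficulty of \LD is that every solution may exceed the
distance by an amount unbounded in $k$. The main theorem of Fomin et
al.~\cite[Theorem~1]{FGLSSS} overcomes this on each class of directed graphs where
\DP{3} is tractable, for instance on planar directed graphs.

\medskip\noindent\textbf{Our results.}
We give a simpler proof of that theorem in its full form (Theorem~\ref{thm:main}).
As in~\cite{FGLSSS}, the algorithm for \DP{3} is called $\Oh(n^2)$ times. Every
call is on the input graph itself, so the class needs no closure property. We match
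the deterministic factor $45.5^k$ and reduce the randomized factor from $23.86^k$
to $16^{k+o(k)}$. A small change to the proof also gives the later reduction to
\DP{2} by Jacob, W{\l}odarczyk, and Zehavi~\cite{JWZ} (Corollary~\ref{cor:two}).

\medskip\noindent\textbf{Our approach.}
We keep the two opening tests of Fomin et al. The first uses \ED to detect
solutions shorter than $\dist_G(s,t)+2k$. The second uses \DP{3} to detect
solutions that go back by $k$ or more levels of the breadth-first search from $s$.
The work in~\cite{FGLSSS} lies in finding the remaining solutions. That proof
locates the first level visited twice, cuts the solution there into three paths,
and bounds the length of the middle one. It then treats two cases according to the
level of $t$, reroutes the solution through an auxiliary vertex set in one of them,
and ends both by calling the algorithm for \LDP from~\cite{FLPSZ}.

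We replace all of this, including the algorithm from~\cite{FLPSZ}, by two short
claims. Take a shortest solution, and define the \emph{excess} of a vertex on it as
its position minus its distance from $s$. The excess never decreases along the
path. Let $A$ be the initial segment on which the excess differs from its first
value by less than $k$, and let $B$ be the final segment on which it differs from
its last value by less than $k$. First, only $4k$ vertices matter for separating
$A$ from $B$, so a universal set separates them. Second, once they are separated,
any shortest path on the side of $A$ between the ends of $A$ can take the place
of~$A$. The algorithm computes one such path and finishes with a reachability test.

\medskip\noindent\textbf{Related work.}
The closest simplifications of~\cite{FGLSSS} are by Jacob et al.~\cite{JWZ} and,
for planar directed graphs, by Hatzel et al.~\cite{HMPS}. Both start from \ED, as
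we do, and combine a coloring step with a reduction to \DP{2}. The proof
in~\cite{JWZ} retains the first level visited twice and the \LDP subroutine. It
marks five vertices on the solution and counts ``bad'' arcs in several cases. Its
algorithm solves $2^{\Oh(k)}\cdot n^{\Oh(1)}$ instances of \DP{2} on subgraphs of
the input, so it does not give the additive term $\Oh(f(n)n^2)$.

The method of splitting the vertices in two, running breadth-first search in one
part, and completing the result by a second search is due to Zehavi~\cite{Zehavi},
who used it for long directed cycles. Fomin et al.~\cite{FLPSZ} developed it for
long $(s,t)$-paths, and our Claim~\ref{cl:exchange} is an exchange argument of the
kind used in these two papers. Related exchange arguments appear in the
polynomial-time algorithms for $k=1$ on general directed graphs by Chen, Wein, and
Zhang~\cite{CWZ} and by Li~\cite{Li}. The latter also chooses a prefix and then
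completes it. What we add is the definition of $A$ and $B$ by excess, which lets
the method apply directly to the whole solution. For undirected graphs, faster
algorithms were given by Akmal et al.~\cite{AVWX}.

\medskip
Section~\ref{sec:prelim} fixes notation and states the two known results used in
the proof. Section~\ref{sec:algorithm} contains the proof, and
Section~\ref{sec:concl} closes with two questions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Parameterized Complexity.}
A problem with parameter $k$ is \FPT if instances of size $n$ can be decided in
time $g(k)\cdot n^{\Oh(1)}$ for a computable function $g$. Background can be found
in~\cite{book}.

\medskip\noindent\textbf{Graphs.}
All graphs are directed, and $n=|V(G)|$. We write $G[X]$ for the subgraph induced
by $X$, and $G-X$ for $G[V(G)\setminus X]$. A path repeats no vertex, and its
length is its number of arcs. A single vertex is a path of length $0$. The distance
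$\dist_G(u,v)$ is the least length of a $(u,v)$-path, or $\infty$ if there is none.
Two paths are \emph{internally disjoint} if every common vertex is an end-vertex of
both. In \DP{p} we are given $G$ and $p$ pairs of vertices $(s_i,t_i)$, where
terminals may coincide, and we ask for pairwise internally disjoint
$(s_i,t_i)$-paths.

\medskip
The first result we need is the algorithm for \ED.

\begin{proposition}[\cite{BCDF}]\label{prop:exact}
Whether a directed graph $G$ has an $(s,t)$-path of length exactly
$\dist_G(s,t)+\ell$ can be decided deterministically in time
$6.745^{\ell}\cdot n^{\Oh(1)}$, and with bounded error in randomized time
$4^{\ell}\cdot n^{\Oh(1)}$.
\end{proposition}

The second is the standard construction of universal sets.

\begin{proposition}[\cite{NSS}]\label{prop:universal}
Given an $n$-element set $V$ and an integer $r\ge1$, one can list in time
$2^{r+o(r)}\cdot n^{\Oh(1)}$ a family $\mathcal F$ of subsets of $V$ with the
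following property. For all disjoint $X,Y\subseteq V$ with $|X|+|Y|\le r$, some
$F\in\mathcal F$ satisfies $X\subseteq F$ and $Y\cap F=\emptyset$.
\end{proposition}

\section{A simple FPT algorithm for detours}\label{sec:algorithm}

\begin{theorem}\label{thm:main}
Suppose that \DP{3} is decidable in $f(n)$ time on a class $\mathcal C$ of directed
graphs. Then \LD on $\mathcal C$ has a deterministic algorithm with running time
$45.5^k\cdot n^{\Oh(1)}+\Oh(f(n)n^2)$, and a bounded-error randomized algorithm
with running time $16^{k+o(k)}\cdot n^{\Oh(1)}+\Oh(f(n)n^2)$. In particular, the
latter runs in time $23.86^k\cdot n^{\Oh(1)}+\Oh(f(n)n^2)$.
\end{theorem}

\begin{proof}
Write $d(v)=\dist_G(s,v)$, and call an $(s,t)$-path of length at least $d(t)+k$ a
\emph{solution}. We may assume that $1\le k<n$, $s\ne t$, and $d(t)<\infty$, since
the other instances are trivial. By the triangle inequality, if $d(u)<\infty$, then
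\begin{equation}\label{eq:triangle}
\text{every $(u,v)$-path has length at least } d(v)-d(u).
\end{equation}
Take the family $\mathcal F$ from Proposition~\ref{prop:universal} for $V=V(G)$ and
$r=4k$. For $F\in\mathcal F$ and $h\in\{0,\dots,n-1\}$, put
\[
R(F,h)=\{v\in V(G): d(v)\le h-k\}\ \cup\ \{v\in F: d(v)\le h\}.
\]
The algorithm runs the following steps and rejects if none of them accepts.

\begin{description}
\item[Step 1.] Using Proposition~\ref{prop:exact}, accept if there is an
$(s,t)$-path of length $d(t)+\ell$ for some $\ell\in\{k,\dots,2k-1\}$.

\item[Step 2.] For all vertices $w\ne t$ and $v\ne s$ with $d(v)+k\le d(w)<\infty$,
solve \DP{3} in $G$ for the pairs $(s,w)$, $(w,v)$, $(v,t)$. Accept if some answer
is yes.

\item[Step 3.] For every set $R=R(F,h)$ and every arc $(x,y)$ of $G$, compute one
shortest $(s,x)$-path $Q$ of $G[R]$, if there is any. Accept if
$\length(Q)+1\ge d(y)+k$ and $G-V(Q)$ contains a $(y,t)$-path.
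\end{description}

If the algorithm accepts, then a solution exists. This is clear for Step~1. In
Step~2, the three paths concatenate to an $(s,t)$-path, whose length is at least
$d(w)+d(t)-d(v)\ge d(t)+k$ by~\eqref{eq:triangle}. In Step~3, the path $Q$, the arc
$(x,y)$, and the $(y,t)$-path concatenate to an $(s,t)$-path, whose length is at
least $(d(y)+k)+(d(t)-d(y))=d(t)+k$.

Conversely, suppose that a solution exists and that Steps~1 and~2 do not accept. We
show that Step~3 does. Let $P=v_0\cdots v_m$ be a shortest solution, and let
\[
e_i=i-d(v_i)
\]
be the \emph{excess} of $v_i$. Since $d(v_{i+1})\le d(v_i)+1$, we have
$0=e_0\le e_1\le\dots\le e_m=m-d(t)$. Since Step~1 did not accept, $e_m\ge2k$. Hence
\[
A=\{v_i: e_i<k\}\qquad\text{and}\qquad B=\{v_i: e_i>e_m-k\}
\]
are disjoint, $A=\{v_0,\dots,v_a\}$ for some $a<m$, and $B$ comes after $A$ on $P$.

Choose $w\in A$ with $d(w)$ maximum, and put $h=d(w)$. For each $v\in B$, cutting
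$P$ at $w$ and $v$ gives internally disjoint $(s,w)$-, $(w,v)$-, and $(v,t)$-paths,
with $w\ne t$ and $v\ne s$. As Step~2 did not accept, $d(v)+k>h$. Thus
\begin{equation}\label{eq:levels}
d(v)\le h\ \text{ for all } v\in A,\qquad\text{and}\qquad
d(v)>h-k\ \text{ for all } v\in B.
\end{equation}

\begin{claim}\label{cl:separate}
For some $F\in\mathcal F$, the set $R=R(F,h)$ contains $A$ and is disjoint from $B$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:separate}]
Let $W=\{v: h-k<d(v)\le h\}$. For $v_i\in A\cap W$, we have $i=d(v_i)+e_i$, and each
summand lies in a fixed set of $k$ consecutive integers. So $|A\cap W|\le 2k-1$. For
the same reason, $|B\cap W|\le 2k-1$. Hence some $F\in\mathcal F$ contains $A\cap W$
and is disjoint from $B\cap W$. Inside $W$, the set $R$ agrees with $F$.
By~\eqref{eq:levels}, every $v\in A\setminus W$ has $d(v)\le h-k$ and so lies in
$R$, while every $v\in B\setminus W$ has $d(v)>h$ and so lies outside~$R$.
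\end{proof}

Fix such a set $R$.

\begin{claim}\label{cl:exchange}
Every shortest $(s,v_a)$-path $Q$ of $G[R]$ has length $a$ and avoids
$v_{a+1},\dots,v_m$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:exchange}]
The path $v_0\cdots v_a$ lies in $G[R]$, so $Q$ exists and $\length(Q)\le a$. Let
$j\ge a$ be the largest index with $v_j\in V(Q)$, and let $Q'$ be the
$(s,v_j)$-subpath of $Q$. By the choice of $j$, appending $v_{j+1},\dots,v_m$ to
$Q'$ gives an $(s,t)$-path $P'$. As $v_j\in R$, we have $v_j\notin B$, that is,
$e_j\le e_m-k$. Therefore
\[
\length(P')=\length(Q')+m-j\ \ge\ d(v_j)+m-j\ =\ m-e_j\ \ge\ m-e_m+k\ =\ d(t)+k.
\]
So $P'$ is a solution. It cannot be shorter than $P$, which means that
$\length(Q')\ge j$. Now
\[
a\le j\le\length(Q')\le\length(Q)\le a,
\]
and so $j=a=\length(Q)$.
\end{proof}

Consider the iteration of Step~3 for this $R$ and the arc $(x,y)=(v_a,v_{a+1})$. By
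Claim~\ref{cl:exchange}, the computed path $Q$ satisfies
$\length(Q)+1=a+1=d(y)+e_{a+1}\ge d(y)+k$, and $v_{a+1}\cdots v_m$ is a $(y,t)$-path
in $G-V(Q)$. Hence Step~3 accepts, and the algorithm is correct.

We turn to the running time. Step~1 takes
$6.745^{2k}\cdot n^{\Oh(1)}\le 45.5^k\cdot n^{\Oh(1)}$ deterministic time or
$16^k\cdot n^{\Oh(1)}$ randomized time. In the randomized version, each of the $k$
queries is decided by a majority of $\Oh(\log n)$ runs, which keeps the total error
below $1/3$. Step~2 makes at most $n^2$ calls, each costing $f(n)$. Listing
$\mathcal F$ and running Step~3 take $16^{k+o(k)}\cdot n^{\Oh(1)}$ time, as each
iteration consists of two breadth-first searches. The stated bounds follow.
\end{proof}

Schrijver~\cite{Schrijver} proved that \DP{p} is solvable in polynomial time on
planar directed graphs for each fixed $p$. As in~\cite{FGLSSS}, this has the
following consequence.

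\begin{corollary}\label{cor:planar}
On planar directed graphs, \LD is decidable in deterministic time
$45.5^k\cdot n^{\Oh(1)}$, and with bounded error in randomized time
$16^{k+o(k)}\cdot n^{\Oh(1)}$.
\end{corollary}

If disjoint paths may also be sought in subgraphs, then the same two claims yield
the result of Jacob et al.

\begin{corollary}[\cite{JWZ}]\label{cor:two}
Let $\mathcal C$ be a class of directed graphs that is closed under vertex deletion
and on which \DP{2} is decidable in polynomial time. Then the bounds of
Corollary~\ref{cor:planar} hold on $\mathcal C$.
\end{corollary}

\begin{proof}
Keep Step~1, and replace Steps~2 and~3 by the following. For every $R=R(F,h)$ and
every vertex $x\ne t$, compute one shortest $(s,x)$-path $Q$ of $G[R]$, if there is
any. Accept if $G-(V(Q)\setminus\{x\})$ has internally disjoint $(x,z)$- and
$(z,t)$-paths for some $z\ne x$ with $d(z)\le\length(Q)+1-k$. Together with $Q$,
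these form an $(s,t)$-path of length at least $\length(Q)+1+d(t)-d(z)\ge d(t)+k$.

For the converse, suppose that a solution exists and Step~1 does not accept. Define
$P$, $A$, $B$, and $a$ as before. Let $h\ge0$ be the least index such that
$d(v_j)\le h+1-k$ for some $j>h$, and fix such a~$j$. The index $a$ has this
property, with $j=a+1$, so $h\le a$. Every $i>h$ satisfies $d(v_i)>h-k$, by the
minimality of $h$ if $h>0$ and trivially if $h=0$. So~\eqref{eq:levels} holds with
$A$ replaced by its subset $\{v_0,\dots,v_h\}$. The proofs of
Claims~\ref{cl:separate} and~\ref{cl:exchange} apply unchanged to this subset, with
$h$ in place of $a$. Hence the algorithm accepts for $x=v_h$ and $z=v_j$. Each
iteration takes polynomial time, which gives the bounds.
\end{proof}

\section{Conclusion}\label{sec:concl}

We reproved the reduction from \LD to \DP{3} with one counting argument and one
exchange argument. The deterministic base $45.5$ comes from Step~1 alone: a
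$c^k\cdot n^{\Oh(1)}$ algorithm for \ED gives the factor $\max\{c^2,16\}^{k+o(k)}$
in Theorem~\ref{thm:main}. Can the base $16$ be lowered?

Disjoint paths enter the proof only through~\eqref{eq:levels}, which says that $A$
and $B$ share at most $k$ levels. Claim~\ref{cl:exchange} holds in every directed
graph, for every set $R$ that contains $A$ and avoids $B$. Can one list in \FPT
time, without Step~2, a family that includes such a set for some shortest solution?
This would show that \LD is \FPT on all directed graphs, which to our knowledge is
still open.

\end{document}
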